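# Almost global existence for supercritical nonlinear Schrödinger equations: flat tori and the square torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonlinear Schrödinger equations of arbitrary odd degree with small coupling $\delta$, in any dimension $d\ge2$, for data close to a trigonometric polynomial. On almost every flat torus we prove existence and stability up to time $\exp(|\log\delta|^\sigma)$, $\sigma<3/2$, for all analytic perturbations of size $\delta^{1/2+\epsilon}$. Sobolev perturbations are controlled for arbitrary polynomial times. W.-M. Wang stated such a result on the square torus, for analytic perturbations of size $\delta$ and polynomial times. We show that this statement is false on the square torus, and we prove a high frequency version that does hold there.

**Contents**

1. Introduction and statement of the Theorems
2. Modulated frequencies
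3. Normal form
4. Almost global existence
5. Instability on the square torus

## 1. Introduction and statement of the Theorems

Let $d\ge2$, $p\ge1$ be integers and $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$. We consider
$$i\partial_tu=-\operatorname{div}(G\nabla u)+\delta|u|^{2p}u,\qquad u(0)=u_0=u_1+u_2 ,\tag{1.1}$$
where $\delta$ is small and of either sign. The positive definite matrix $G$ describes a flat torus, and $G=I$ is the square torus. The main part of the data is
$$u_1=\sum_{a=1}^b\sqrt{\xi_a}\,e^{-i\theta_a}e^{ij_a\cdot x},\qquad S=\{j_1,\dots,j_b\}\subset\mathbb Z^d,\quad \xi_a>0 .$$
Local theory gives a solution for times of order $|\delta|^{-1}$. When $(d-2)p>2$ the equation is energy supercritical and no conserved quantity continues the solution. Even defocusing solutions can then blow up [O].

The main theorem of Wang [W2] concerns $G=I$, generic $S$, and the analytic norm $\|u\|_*=\sum e^{\beta|j|}|u_j|$, where $u_j$ are the Fourier coefficients. It asserts that if $\|u_2\|_*=O(\delta)$, then for every $A$ the solution exists and satisfies
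$$\|u(t)\|_*\le\|u_0\|_*+O(\delta)\qquad\text{for }|t|\le|\delta|^{-A},\tag{1.2}$$
for amplitudes in a subset of $(0,1]^b$ whose measure tends to $1$ as $\delta\to0$. Theorem 2 below disproves this. Theorem 1 shows that a considerably stronger statement holds for almost every $G$.

We first describe the supports. For $k\in\mathbb R^d$ put $\hat k=(1,k,k^{\otimes2})$, where $k^{\otimes 2}=k\otimes k$. For $a<c$ and $2\le m\le p$, the points
$$k^\pm=\tfrac12(j_a+j_c)\pm\tfrac m2(j_a-j_c)\quad\text{satisfy}\quad \hat k^++m\hat j_c=\hat k^-+m\hat j_a .\tag{1.3}$$

**Definition.** $S$ is *admissible* if the following hold.

- $S$ does not lie on a line.
- The points $k^\pm$ are distinct and outside $S$.
- Every identity $\sum_{i=1}^{p+1}\hat k_i=\sum_{i=1}^{p+1}\hat k_i'$ in which at most two of the $2p+2$ points lie outside $S$ is trivial, or reduces to (1.3) after cancellation.

For $p=1$ every set not lying on a line is admissible. For any $p$ and $b\ge3$, so are all affinely independent sets, and all sets outside an algebraic hypersurface (Lemma 2.1).

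Write $|j|_G^2=Gj\cdot j$. For $\beta\ge0$ and $s\ge d$ set
$$\|u\|^2=\sum_j w_j^2|u_j|^2,\qquad w_j=w(|j|_G),\qquad w(x)=e^{\beta x}(1+x)^s .$$
We denote by $u_{S^c}$ the part of $u$ with frequencies outside $S$.

**Theorem 1.** *Let $S$ be admissible. There is a set $\mathcal A\subset(0,\infty)^b$ of full measure such that, for every $\xi\in\mathcal A$ and almost every $G$, the following holds. Fix $\epsilon>0$ and one of the two settings*

*(i) $\beta>0$, $s\ge d$, $1<\sigma<3/2$, and $t_*=\exp(|\log|\delta||^\sigma)$;*

*(ii) $\beta=0$, $A>1$, $s\ge s_0(A,\epsilon)$, and $t_*=|\delta|^{-A}$.*

*There are $C,\delta_0>0$ such that for $0<|\delta|<\delta_0$, all phases $\theta_a$, and all $u_2$ with $\|u_2\|\le|\delta|^{1/2+\epsilon}$, (1.1) has a unique solution for $|t|\le t_*$. It satisfies*
$$\max_{j\in S}\big||u_j(t)|-|u_j(0)|\big|\le C|\delta|,\qquad \|u_{S^c}(t)\|\le C(\|u_2\|+|\delta|),\tag{1.4}$$
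*and hence $\big|\|u(t)\|-\|u_0\|\big|\le C|\delta|$.*

*Remark.* If $\|u_2\|_*=O(\delta)$, then (1.4) gives (1.2) on a narrower strip. Compared with [W2], the perturbation is larger and need not be analytic. In the analytic case the time exceeds every power of $|\delta|^{-1}$. The amplitude set has full measure and depends neither on $\delta$ nor on $u_2$.

On the square torus there is a high frequency counterpart. Let $\|\cdot\|_K$ be the norm with weights $w(|j|/K)$.

**Corollary.** *Set $G=I$ and $\delta=\pm1$. Let $S$ be admissible, $\xi\in\mathcal A$, $\epsilon,\eta>0$, and let $\beta,s,\sigma$ be as in (i). For large $K$, a proportion at least $1-\eta$ of the integer $d\times d$ matrices $M$ with entries in $[-K,K]$ has the following property. If*
$$u_0=\sum_a\sqrt{\xi_a}\,e^{-i\theta_a}e^{iMj_a\cdot x}+u_2,$$
*where $u_2$ has frequencies in $M\mathbb Z^d$ and $\|u_2\|_K\le K^{-1-\epsilon}$, then the solution exists for $|t|\le\exp((\log K)^\sigma)$, and $\|u(t)\|_K=\|u_0\|_K+O(K^{-2})$.*

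The next result shows that Theorem 1 cannot hold for $G=I$.

**Theorem 2.** *Let $G=I$, $b\ge2$, $\beta\ge0$, and let $S$ lie outside a certain algebraic hypersurface. There is an open cone $\mathcal U\subset(0,\infty)^b$, containing every $\xi$ with two equal entries, with the following property. For $\xi\in\mathcal U$, any phases and all small $\delta$, there are a single Fourier mode $u_2$ with $\|u_2\|_*<|\delta|$ and a time $|t|\le C|\delta|^{-1}|\log|\delta||$ such that*
$$\|u(t)\|_*\ge\|u_0\|_*+c|\delta|^{1/2}.$$
*The constants are locally uniform in $\xi$. For $p=1$, the amplitudes $(\sqrt{\xi_a})\in(0,1]^b$ with $\xi\notin\mathcal U$ have measure $(2-\sqrt3)^{b(b-1)/2}$.*

Wang's genericity conditions also exclude only a hypersurface [W1, Lemma 2.3], so Theorem 2 contradicts (1.2). The proof in [W2] rests on a bound for the linearized flow that is linear in time, whereas the linearized resonant flow has hyperbolic directions. Such directions appear in the normal form of Procesi and Procesi [PP]. Here we exhibit them for every $p$ and every generic support, and prove the nonlinear estimate.

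The closest positive result is that of Bernier and Camps [BC]. On explicit Diophantine flat tori, and for nonlinearities containing a cubic term, they prove stability over polynomial times for *most* small data in $H^s$. Theorem 1 allows any $p$ and *every* $u_2$ in a ball, with no condition on its modes. Neither result contains the other.

Single plane waves are stable over arbitrary polynomial times [FGL, Wi, BFM]. For finite gap solutions of the cubic equation on the square $\mathbb T^2$, stability is known up to the inverse square of the size of the perturbation [MP]. That equation also has small solutions with unbounded Sobolev norms [C].

Some questions remain open. We do not decide whether Wang's bound holds on the square torus for $\xi\notin\mathcal U$, nor whether her existence statement holds there without the bound. We do not claim that the exponents $1/2$ and $3/2$ are optimal.

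*A sketch of the proof*

We average on three time scales. The linear frequencies remove every monomial not obeying an identity $\sum\pm\hat k_i=0$. The frequency shifts of order $\delta$ then stop the exchange between $S$ and its complement. These shifts are equal for all but finitely many modes, so they do not prevent a cascade within the complement.

The shifts of order $\delta^2$ do prevent it. The key point, Lemma 2.4, is that they are rational functions of $G$ whose poles cannot cancel when $S$ contains three non-collinear points. They dominate the self-interaction of $u_2$, which has size $\delta\|u_2\|^2$, when $\|u_2\|\ll\delta^{1/2}$.

Several tools are borrowed. Second order shifts are used in one dimension in [BFG], and [BC] notes that on flat tori they would require further Diophantine conditions. The rotating coordinates of section 2 follow [PP], and the norms of section 3 follow [FG]. High modes are treated with Bourgain's clusters [Bo1, BM], as in [BG, BFM], and with a variant of an inequality in [Bo2].

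*Notation.* Exponents denoted by $C$, and the numbers $C_i$, $R_i$, depend only on $d,p,S$. Multiplicative constants may also depend on $s,\beta,\xi,G$. We write $\langle T,G\rangle=\operatorname{tr}(TG)$. For $\ell\in\mathbb Z^b$ we write $|\ell|=\sum|\ell_a|$ and
$$\sum_a\ell_a\hat j_a=(\eta_\ell,\pi_\ell,T_\ell).$$
In estimates, $\delta$ stands for $|\delta|$.

## 2. Modulated frequencies

**Lemma 2.1.** *For $p=1$, every set not on a line is admissible. For any $p$ and $b\ge3$, affinely independent sets and sets outside an algebraic hypersurface are admissible.*

*Proof.* For $p=1$, the sum $\hat k_1+\hat k_2$ determines $k_1+k_2$ and $(k_1-k_2)^{\otimes2}$, hence $\{k_1,k_2\}$.

In general, let $\ell$ record the net multiplicities of the points of $S$ in an identity. There are finitely many $\ell$. Let $x,x'\in\mathbb R^b$ list the first and second coordinates of the $j_a$. After cancellation, one of four cases occurs.

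1. *No point is outside $S$.* Then $\pi_\ell=0$, a proper condition if $\ell\ne0$.
2. *One point is outside.* Then $T_\ell=\pi_\ell^{\otimes2}$. This is a proper condition unless $\ell$ is a basis vector $e_a$, in which case the point is in $S$.
3. *$\sum\ell_a\hat j_a=\hat k-\hat k'$.* Then the form $T_\ell$ vanishes on $\pi_\ell^\perp$, so $\sum\ell_a(x_a\,\ell\cdot x'-x'_a\,\ell\cdot x)^2=0$. If $\ell$ has at least three nonzero entries this is a proper condition, because $\sum\ell_ax_a^2$ does not vanish on $\ell^\perp$. Otherwise $\ell=m(e_a-e_c)$, and we obtain (1.3).
4. *$\sum\ell_a\hat j_a=\hat k+\hat k'$.* Then $2T_\ell-\pi_\ell^{\otimes2}=(k-k')^{\otimes2}$ has rank at most one. If $\ell$ has at least three nonzero entries this is a proper condition, because $2\sum\ell_ax_a^2-(\ell\cdot x)^2$ has rank at least two. Otherwise $\ell=\alpha e_a+(2-\alpha)e_c$ and $(k-k')^{\otimes2}=\alpha(2-\alpha)(j_a-j_c)^{\otimes2}$, which forces $k,k'\in S$.

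The other two requirements are clearly generic. Finally, admissibility is invariant under real affine maps, and the affinely independent $b$-tuples form a single open orbit. $\square$

We shall use the Remez inequality [BrG]. If $E$ is a measurable subset of a convex body $B\subset\mathbb R^{l}$ and $f$ is a polynomial of degree at most $J$, then
$$\sup_B|f|\le(4l|B|/|E|)^J\sup_E|f|.\tag{2.1}$$
Let $\mathcal A$ be the set of $\xi$ such that, for each $J$,
$$|f(\xi)|\ge c(\xi,J)\,\operatorname{ht}(f)^{-C(J,b)}\quad\text{for all }0\ne f\in\mathbb Z[\xi]\text{ of degree}\le J.\tag{2.2}$$
Here $\operatorname{ht}(f)$ is the largest modulus of a coefficient. For $C(J,b)$ large, $\mathcal A$ has full measure by (2.1) and Borel–Cantelli.

*The resonant Hamiltonian*

Equation (1.1) reads $i\dot u_j=\partial H/\partial\bar u_j$ with
$$H=H_2+\delta P,\qquad H_2=\sum|j|_G^2|u_j|^2,\qquad P=\tfrac1{p+1}\int|u|^{2p+2},$$
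the measure being normalized. We write $\{F,H\}$ for the derivative of $F$ along the flow of $H$.

In a monomial, let $\mu_j$ be the exponent of $u_j$ minus that of $\bar u_j$. All our monomials conserve mass and momentum, so $\sum\mu_j\hat j=(0,0,T_\mu)$. The monomial is *balanced* if $T_\mu=0$. Write $P=\sum P_\mu$ and let $Z_1$ be its balanced part. Put
$$\chi=\sum_{T_\mu\ne0}\frac{iP_\mu}{\langle T_\mu,G\rangle},\qquad Z_2=\text{the balanced part of }\tfrac12\{P,\chi\}.$$

With $U=\sum\sqrt{\xi_a}e^{-i\theta_a}$, expand
$$(p+1)|U|^{2p}=\sum V_\ell e^{-i\ell\cdot\theta},\qquad p|U|^{2p-2}U^2=\sum W_\ell e^{-i\ell\cdot\theta}.$$
The squares $V_\ell^2,W_\ell^2$ are integer polynomials in $\xi$ of degree $2p$, divisible by $\prod\xi_a^{|\ell_a|}$.

Let $\Omega=V_0$, and let $\omega$ be the $\xi$-gradient of the mean of $|U|^{2p+2}/(p+1)$. Thus $\sqrt{\xi_a}\,\omega_a$ is the mean of $|U|^{2p}Ue^{i\theta_a}$. The $\theta_a$-derivative of this last function has mean zero, which gives
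$$\Omega-\omega_a=W_{2e_a}.\tag{2.3}$$

Call $\{k^+,k^-\}$ in (1.3) a *pair* if its points are in $\mathbb Z^d$. We use canonical coordinates $(\theta,y,z)$ centered at $\xi$:
$$u_{j_a}=\sqrt{I_a}\,e^{-i\theta_a},\qquad u_{k^+}=e^{-im(\theta_a-\theta_c)}z_{k^+},\qquad I=\xi+y-\sum_{\rm pairs}m|z_{k^+}|^2(e_a-e_c),$$
and $u_j=z_j$ for the remaining $j\notin S$. Both variables of a pair now carry $\hat k^-$, and $H_2$ is affine in $y$ and the $|z_j|^2$.

A monomial is $e^{-i\ell\cdot\theta}y^\alpha$ times $q$ factors $z_j$ or $\bar z_j$, with net exponents $\nu_j$. Its *weight* is $2|\alpha|+q$, and its *degree* is $|\ell|+2|\alpha|+q$.

By admissibility, the quadratic part of $Z_1$ couples only the two members of each pair. A rotation within each pair, which we include in the coordinates, diagonalizes it. Then
$$Z_1=\text{const}+\mathcal N_1+(\text{terms cubic in }z\text{, independent of }y)+(\text{weight}\ge4),\tag{2.4}$$
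where $\mathcal N_1=\omega\cdot y+\sum\lambda_j|z_j|^2$. Outside the pairs $\lambda_j=\Omega$, while
$$\lambda_{k^\pm}=\Omega-\tfrac m2(\omega_a-\omega_c)\pm\tfrac12\sqrt D,\qquad D=m^2(\omega_a-\omega_c)^2+4V_{m(e_a-e_c)}^2>0 .$$
A monomial is *slow* if $\ell\cdot\omega+\nu\cdot\lambda$ vanishes identically in $\xi$. Set
$$Y=y-\sum_{\rm pairs}\tfrac m2\big(|z_{k^+}|^2+|z_{k^-}|^2\big)(e_a-e_c).$$

**Lemma 2.2.** *A slow monomial satisfies $\sum\nu_j=0$ and $\ell=\sum_{\rm pairs}\frac m2(\nu_{k^+}+\nu_{k^-})(e_a-e_c)$. In particular it commutes with $Y$. For any other monomial and $\xi\in\mathcal A$,*
$$|\ell\cdot\omega+\nu\cdot\lambda|\ge c\,(|\ell|+q)^{-C}.$$

*Proof.* We first show that $D$ is not a square in $\mathbb Q(\xi)$. Suppose $D=f^2$. Exchanging $\xi_a$ and $\xi_c$ fixes $D$, so it sends $f$ to $\pm f$.

By (2.3), and since $b\ge3$, the part of $\omega_a-\omega_c$ of lowest order in $(\xi_a,\xi_c)$ is $\xi_a-\xi_c$ times a nonzero polynomial in the other variables. The term $V^2_{m(e_a-e_c)}$ has order $2m\ge4$. So the sign is minus, and $D$ vanishes when $\xi_a=\xi_c$. This contradicts $D>0$.

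Let $\tilde\ell=\ell-\sum\frac m2(\nu_{k^+}+\nu_{k^-})(e_a-e_c)$. Conservation of mass gives $\sum\tilde\ell_a=-\sum\nu_j$, so
$$\ell\cdot\omega+\nu\cdot\lambda=-\sum_a\tilde\ell_aW_{2e_a}+\tfrac12\sum_{\rm pairs}(\nu_{k^+}-\nu_{k^-})\sqrt D .$$
If this vanishes identically, taking the field trace down to $\mathbb Q(\xi)$ gives $\sum\tilde\ell_aW_{2e_a}=0$. At $\xi=e_a$ this reads $p\tilde\ell_a=0$. Hence $\tilde\ell=0$ and $\sum\nu_j=0$.

Otherwise, the field norm of $2(\ell\cdot\omega+\nu\cdot\lambda)$ is a nonzero integer polynomial of bounded degree and of height at most $C(|\ell|+q)^C$. Each conjugate is $O(|\ell|+q)$. Now apply (2.2). $\square$

*The second order shifts*

The part of $Z_2$ of weight at most one is a finite sum, and its nonconstant monomials are not slow. So, for centers near a point of $\mathcal A$, there is a finite sum $\chi'$ of these monomials such that $\{\mathcal N_1,\chi'\}$ cancels them. By (2.4),
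$$Z_2'=Z_2+\{Z_1,\chi'\}$$
has no nonconstant term of weight at most one. Let $\mathcal N_2$ be the slow part of weight two of $Z_2'$.

Call a quantity *regular* if it has the form $\sum_{T\in\mathcal T}c_T/\langle T,G\rangle$. Here $\mathcal T$ is a fixed finite set of nonzero integer matrices, and the $c_T$ are independent of $G$ and locally Lipschitz in $\xi$, uniformly in all indices. Put
$$T^\pm_{j,\ell}=j^{\otimes2}\pm(j-\pi_\ell)^{\otimes2}-T_\ell .$$

**Lemma 2.3.** *One has $\mathcal N_2=\omega'\cdot y+\sum\lambda'_j|z_j|^2$. There is $R_0$ such that $\omega'$ and the $\lambda'_j$ with $|j|\le R_0$ are regular, while for $|j|>R_0$*
$$\lambda_j'=\sum_{\eta_\ell=0,\ \pi_\ell\ne0}\frac{V_\ell^2}{\langle T^-_{j,\ell},G\rangle}-\sum_{\eta_\ell=2}\frac{W_\ell^2}{\langle T^+_{j,\ell},G\rangle}+\text{regular}.\tag{2.5}$$

*Proof.* A slow monomial of weight two is either $y_a$ or $e^{-i\ell\cdot\theta}z_j\bar z_k$. Associate with $j$ the point $\hat j$, or $\frac12(\hat k^++\hat k^-)$ if $j$ belongs to a pair. If the monomial is balanced, Lemma 2.2 shows that $j$ and $k$ have the same associated point. So $j=k$, or $\{j,k\}$ is a pair. In the second case the frequency is $\pm\sqrt D\ne0$, so the monomial is not slow. Thus $\mathcal N_2$ is diagonal.

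The contribution of $\{Z_1,\chi'\}$ is regular, because $Z_1$ does not depend on $G$. Any fixed finite set of coefficients of $Z_2$ is regular too.

For large $j$, the remaining contribution to $\lambda'_j$ comes from the part of $Z_2$ that depends only on the actions $I_k=|u_k|^2$. That part is
$$-\frac12\sum_{T_\mu\neq0}\frac{\mu\cdot\partial_I|P_\mu|^2}{\langle T_\mu,G\rangle},$$
and $|P_\mu|^2$ is divisible by $\prod I_k^{|\mu_k|}$. We need the terms $I_j$ times a function of $\xi$.

Those $\mu$ with $\sum_{k\notin S}|\mu_k|\le1$ form a finite set and give regular terms. The only other contributions come from $\pm\mu=e_j-e_k-\ell$ and $\pm\mu=e_j+e_k-\ell$. Their lowest terms in $|P_\mu|^2$ are $V_\ell^2I_jI_k$ and $W_\ell^2I_jI_k$. This gives (2.5). The matrices $T^\pm_{j,\ell}$ that occur are nonzero by admissibility. $\square$

**Lemma 2.4.** *There are $C_1$ and $R_1>R_0$ with the following property. For $\xi\in\mathcal A$ and almost every $G$, there is $N_0$ such that for $N\ge N_0$ and $1\le n\le N$,*
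$$|\langle T,G\rangle|\ge N^{-C_1}\tag{2.6}$$
*for all nonzero symmetric integer matrices with $|T|\le N^3$, and*
$$|\ell\cdot\omega'+\nu\cdot\lambda'|\ge N^{-C_1n^2}\tag{2.7}$$
*for all slow monomials in the modes $|j|\le N$ with $q\le n$ and with $\nu_j\ne0$ for some $|j|>R_1$.*

*Proof.* Restrict $G$ to a compact set. For $C_1$ large, (2.6) fails on a set of measure at most $N^{-2}$.

Fix $(\ell,\nu)$ as in (2.7). Collecting proportional denominators, write
$$F(G)=\ell\cdot\omega'+\nu\cdot\lambda'=\sum_{i=1}^J\frac{c_i}{\langle T_i,G\rangle},\qquad J\le Cn,\quad|T_i|\le CN^2,$$
with pairwise non-proportional primitive integer matrices $T_i$.

*Step 1: a residue.* Take $a\ne c$ and a large lattice point $k$ off the line through $j_a,j_c$. With $v=j_a-j_c$ and $x=2k-j_a-j_c$, put
$$T_*=T^+_{k,e_a+e_c}=\tfrac12(x^{\otimes2}-v^{\otimes2}).$$
Since $x$ and $v$ are independent, $T_*$ is indefinite and does not vanish on $v^\perp$. Moreover, $\frac12(x'^{\otimes2}-v^{\otimes2})=\kappa T_*$ with $\kappa\neq0$ means $x'^{\otimes2}=\kappa x^{\otimes2}+(1-\kappa)v^{\otimes2}$. Comparing ranks gives $\kappa=1$ and $x'=\pm x$.

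In particular, for large $k$, $T_*$ is not proportional to any element of $\mathcal T$. By (2.5), the total coefficient of $1/\langle T_*,G\rangle$ in $F$ is therefore a polynomial in $\xi$ with rational coefficients.

We compute its coefficient of $\xi_a^{2p-1}\xi_c$. By divisibility, only the following indices $\ell'$ in (2.5) can contribute.

- For $\ell'=\pm(e_a-e_c)$, the matrices $T^-_{j,\ell'}$ vanish on $v^\perp$.
- For $\ell'=2e_a$ and $\ell'=3e_a-e_c$, the matrices $T^+_{j,\ell'}$ equal $2(j-j_a)^{\otimes2}$ and $\frac12(2j-\pi_{\ell'})^{\otimes2}+\frac32v^{\otimes2}$. These are semidefinite.
- For $\ell'=e_a+e_c$, the matrix $T^+_{j,\ell'}$ is proportional to $T_*$ only when $j=k$ or $j=j_a+j_c-k$. It then equals $T_*$.

Only the last case gives multiples of $T_*$. The coefficient is therefore
$$-p^2(p+1)^2\,(\nu_k+\nu_{j_a+j_c-k}).\tag{2.8}$$

*Step 2: some residue is nonzero.* Choose $j$ in the support of $\nu$ with $|j|$ maximal, so that $|j|>R_1$. Take three non-collinear points of $S$. If $R_1$ is large, $j$ is close to at most one of the three lines through the origin parallel to the sides of this triangle. Label the points so that $j$ is far from the lines with directions $j_1-j_2$ and $j_1-j_3$.

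Suppose that (2.8) always vanishes. Applying it with $(a,c)=(1,2)$ and then $(1,3)$ gives
$$\nu_j=-\nu_{j_1+j_2-j}=\nu_{j+j_3-j_2}.$$
The opposite order gives $\nu_j=\nu_{j+j_2-j_3}$. One of the points $j\pm(j_2-j_3)$ is longer than $j$, a contradiction.

So some $c_i$, say $c_1$, is a nonzero polynomial in $\xi$ of degree $2p$. Its coefficients have numerators and a common denominator at most $N^{Cn}$. By (2.2), $|c_1|\ge N^{-Cn}$.

*Step 3: measure.* The function $f=F\prod_i\langle T_i,G\rangle$ is a polynomial in $G$ of degree less than $J$. The hyperplane $\langle T_1,\cdot\rangle=0$ is spanned by integer matrices of size $CN^2$. It therefore contains an integer point $G_*$ with $|G_*|\le N^C$ at which the other $J-1$ linear forms are nonzero. Thus $|f(G_*)|\ge|c_1|$.

On the set $E$ where (2.7) fails, $|f|\le N^{-C_1n^2+Cn}$. Applying (2.1) to a cube of side $N^C$ containing $E$ and $G_*$ gives $|E|\le N^{C-C_1n/C}$.

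There are at most $N^{Cn}$ choices of $\nu$, and $\nu$ determines $\ell$. For $C_1$ large, the measures are summable over $\nu,n,N$. Borel–Cantelli concludes the proof. $\square$

## 3. Normal form

We work with the Galerkin truncation of $H$ to an arbitrarily large ball of modes. No estimate depends on this ball.

Write a series as $F=\sum e^{-i\ell\cdot\theta}y^\alpha F_{\ell\alpha q}$, where $F_{\ell\alpha q}$ is a symmetric $q$-linear form in $(z,\bar z)$. Let $[F_{\ell\alpha q}]$ be the supremum of the moduli of its coefficients, and set
$$|F|_{\tau,r}=\sum e^{\tau(|\ell|+2|\alpha|+q)}\,r^{2|\alpha|+q-2}\,[F_{\ell\alpha q}].$$
We also use this norm in the original variables $u$, with no $\theta,y$ and with $r=1$.

In a Poisson bracket, conservation of momentum leaves at most two choices for the contracted variable. The bracket of two terms is thus bounded by $C$ times the product of their norms and of their degrees. Summing and iterating, with $\operatorname{ad}_\chi F=\{F,\chi\}$ and $0<\Delta\le1$, we get
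$$\frac1{k!}|\operatorname{ad}_\chi^kF|_{\tau-\Delta,r}\le\big(C\Delta^{-2}|\chi|_{\tau,r}\big)^k|F|_{\tau,r}.\tag{3.1}$$

The weights $w_j$ define a convolution algebra. Hence there is $\tau_0$ such that, for $\tau\ge\tau_0$, the vector field of $F$ in the variables $(\theta,y/r^2,z/r)$ and its derivative are $O(|F|_{\tau,r})$ on $\{|y|\le2r^2,\ \|z\|\le2r\}$. In the variables $u$, the same holds on a fixed large ball.

We start with a large $\tau$, lower it by one a bounded number of times, and omit it from the notation.

**Lemma 3.1.** *Let $\mathcal N$ be linear in $y$ and the $|z_j|^2$. Let $\mathcal K$ be a set of monomials, closed under conjugation, whose frequencies under $\mathcal N$ have modulus at least $\gamma$. Let $F^\flat$ denote $F$ with the monomials of $\mathcal K$ deleted.*

*Suppose $\vartheta=Cn^2|Q|/\gamma\le\frac12$, with $C$ large. Then there is a composition $\Phi$ of time-one flows of $\chi_0,\dots,\chi_{n-1}$, with $|\chi_i|\le\vartheta^i|Q|/\gamma$, such that*
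$$(\mathcal N+Q)\circ\Phi=\mathcal N+Z+R,\qquad Z=Z^\flat,\qquad|R|\le\vartheta^n|Q|,$$
$$Z=Q^\flat+\tfrac12\{Q+Q^\flat,\chi_0\}^\flat+O(\vartheta^2|Q|)=Q^\flat+O(\vartheta|Q|).$$
*Moreover $|F\circ\Phi|\le C|F|$ for every $F$. In these estimates $\tau$ decreases by one. If the monomials of $Q$ belong to a class closed under brackets, so do those of the $\chi_i$ and of $Z$.*

*Proof.* Start from $Q_0=Q$ and $Z^{(0)}=0$. Given $\mathcal N+Z^{(i)}+Q_i$, solve $\{\mathcal N,\chi_i\}=Q_i^\flat-Q_i$ monomial by monomial. After the flow of $\chi_i$ we have $Z^{(i+1)}=Z^{(i)}+Q_i^\flat$ and
$$Q_{i+1}=\sum_{k\ge1}\frac{\operatorname{ad}^k_{\chi_i}(Z^{(i)}+Q_i)}{k!}-\sum_{k\ge1}\frac{\operatorname{ad}^k_{\chi_i}(Q_i-Q_i^\flat)}{(k+1)!}.$$
By (3.1) with $\Delta=1/n$, $|Q_{i+1}|\le\vartheta|Q_i|$. All the assertions follow. $\square$

Fix $(G,\xi)$ as in Lemma 2.4. We may assume $\epsilon<1/10$. Take parameters $n\ge24/\epsilon$ and $L$, and put
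$$N=\lceil L^{C_2}\rceil,\qquad\Gamma=N^{C_1n^2},\qquad r=\delta^{(1+\epsilon)/2},\qquad\varrho=\|u_2\|+\delta .$$
Here $C_2\ge8$ is fixed in section 4. We assume
$$L\ge n|\log\delta|,\qquad L^{-s/2}e^{-\beta L/2}\le\delta^n,\qquad\Gamma^{C_3}\le\delta^{-\epsilon},\tag{3.2}$$
with $C_3$ so large that every factor $\Gamma^C$ below is at most $\delta^{-\epsilon/10}$.

The frequencies we use are Lipschitz in $(G,\xi)$ with constant $\Gamma^C$. Hence (2.6), (2.7), and the bound of Lemma 2.2 for degree at most $L$, persist up to a factor two within distance $\delta^{1/3}$ of $(G,\xi)$.

**Proposition 3.2.** *Let $\delta$ be small and $\|u_2\|\le\delta^{1/2+\epsilon}$. There are $\xi'$ and a canonical map $\Phi$, defined on $\{|y|\le r^2,\ \|z\|\le r\}$, such that*
$$H\circ\Phi=Z^0+Z^>+Z^{\rm hi}+R,\qquad|R|_r\le\delta^{\epsilon n/2},$$
*and the following hold.*

*(a) $Z^0$ consists of slow monomials with $\nu_j=0$ for $|j|>R_1$.*

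*(b) The monomials of $Z^>$ have $q>n$, and $|Z^>|_r\le1$.*

*(c) The monomials of $Z^{\rm hi}$ have degree at most $L$, contain a variable with $|j|>N$, and have frequency of modulus at most $1$ under $H_2$. Also $|Z^{\rm hi}|_r\le\delta^{-1}$.*

*(d) The preimage of $u_0$ satisfies $|y|\le r^2/4$ and $\|z\|\le C\varrho$.*

*(e) If $u=\Phi(\theta,y,z)$, then $\|u_{S^c}\|\le C(\|z\|+\delta)$ and $|u_{j_a}|^2=\xi_a'+O(\delta)$.*

*Proof.* Lowering $\tau$ by one multiplies the norm of the terms of degree greater than $L$ by at most $e^{-L}\le\delta^n$. We may therefore move such terms into $R$ at any stage.

*First averaging.* In the variables $u$, apply Lemma 3.1 to $H_2+\delta P$. Take for $\mathcal K$ the monomials with $|\langle T_\mu,G\rangle|\ge\frac12N^{-C_1}$. Then $\vartheta\le\delta\Gamma^C$. Call the resulting map $\Phi_1$.

Discard the terms of degree greater than $L$, and split $Z=Z^{\rm lo}+Z^{\rm hi}$, where $Z^{\rm lo}$ involves only the modes $|j|\le N$. By (2.6), $Z^{\rm lo}$ is balanced. The modes contracted in its second order term have $|j|\le(2p+1)N$, so (2.6) applies to them as well. Thus, on the modes $|j|\le N$,
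$$Z^{\rm lo}=\delta Z_1+\delta^2Z_2+O(\delta^3\Gamma^C).$$

At a point supported on $S$, the vector field of $\chi_0$ involves only a fixed finite set of divisors, so it is $O(\delta)$. Its derivative is $O(\delta\Gamma^C)$, and the other generators are $O(\delta^2\Gamma^C)$. Therefore
$$\|\Phi_1^{\pm1}(u)-u\|\le C\delta\qquad\text{when }\|u_{S^c}\|\le Cr .\tag{3.3}$$

All later generators are balanced and involve only modes $|j|\le N$. They leave $H_2$ unchanged. Brackets with them neither remove a variable with $|j|>N$ nor alter a frequency under $H_2$. So we simply carry $Z^{\rm hi}$ and $R$ along.

*Centering.* Let $I^0,\theta^0$ be the actions and angles on $S$ of $\Phi_1^{-1}(u_0)$. Pass to the coordinates of section 2, centered at
$$\xi'=I^0+\delta\,\partial_\theta\chi'(\theta^0,z=0),$$
where $\chi'$ in this formula is computed with center $I^0$. Then $|\xi'-\xi|\le C\varrho$.

The quantity $r^2|\cdot|_{\tau,r}$ is an algebra norm. So this substitution is bounded from the norm in $u$, taken with a larger $\tau$, to $|\cdot|_{r_0}$ for a small fixed $r_0$.

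Next apply the time-one flow of $\delta\chi'$. It moves points by $O(\delta)$ and gives
$$Z^{\rm lo}=\delta Z_1+\delta^2Z_2'+O(\delta^3\Gamma^C)\quad\text{in }|\cdot|_{r_0}.$$
The choice of $\xi'$ cancels the shift of order $\delta$ in $y$. The initial point now has $\|z\|\le C\varrho$ and $|y|\le C\varrho^2$.

*Second averaging.* Restrict to the radius $r$. This multiplies the norm of a term of weight $k$ by $(r/r_0)^{k-2}$. Dropping constants, write $Z^{\rm lo}=\delta\mathcal N_1+Q$. By (2.4) and the definition of $Z_2'$,
$$|Q|_r\le C\delta r+\delta^2\Gamma^C+\delta^3r^{-2}\Gamma^C\le C\delta r .$$
By Lemma 2.2, nonconstant slow monomials have even weight at least two. So the slow part of $Q$ is $\delta^2\mathcal N_2+O(\delta r^2)$.

Apply Lemma 3.1 with $\mathcal N=\delta\mathcal N_1$, taking for $\mathcal K$ the monomials of degree at most $L$ that are not slow. Here $\gamma=\delta\Gamma^{-C}$ and $\vartheta\le r\Gamma^C$. After discarding the remaining monomials that are not slow, we obtain
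$$Z^{\rm lo}=\delta\mathcal N_1+\delta^2\mathcal N_2+Q',\qquad Q'\text{ slow},\qquad|Q'|_r\le\delta r^2\Gamma^C=\delta^{2+\epsilon}\Gamma^C .$$
This map moves $z$ by at most $r^2\Gamma^C\le\delta$, and $y$ by $o(r^2)$.

*Third averaging.* Apply Lemma 3.1 to $\delta^2\mathcal N_2+Q'$, taking for $\mathcal K$ the monomials in (2.7). Now $\gamma=\delta^2/(2\Gamma)$ and $\vartheta\le\delta^\epsilon\Gamma^C\le\delta^{\epsilon/2}$.

The generators are slow, so they leave $\mathcal N_1$ unchanged and their flows preserve $\{z=0\}$. Hence the map changes $\|z\|$ by at most a factor two, and it moves $y$ by $o(r^2)$.

Let $Z^>$ be the part of the resulting $Z$ with $q>n$. Let $Z^0$ be the rest of $Z$, together with $H_2+\delta\mathcal N_1+\delta^2\mathcal N_2$. Discard once more the terms of $Z^{\rm hi}$ of degree greater than $L$. We have $|Z^{\rm hi}|_r\le C\delta r^{-2}$, and the remainders add up to at most $\delta^{\epsilon n/2}$. Properties (d) and (e) follow from (3.3) and the displacements just computed. $\square$

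## 4. Almost global existence

We first recall Bourgain's cluster argument, in a form that is uniform for $G$ in a compact set. Call $j,k\in\mathbb Z^d$ *linked* if
$$|j-k|+\big||j|_G^2-|k|_G^2\big|\le B .$$

**Lemma 4.1.** *For large $B$, a chain of distinct, consecutively linked points has at most $B^C$ steps.*

*Proof.* Consider a chain with $l$ steps, and let $E$ be the span of its differences. For $j,k$ in the chain,
$$|k-j|\le lB,\qquad|Gj\cdot(k-j)|\le C(lB)^2 .$$
Independent integer vectors have $G$-Gram determinant at least $c$. By Cramer's rule, the $G$-orthogonal projection of $j$ on $E$ has length at most $(lB)^C$.

Now suppose that every chain with $l$ steps spans at least $i$ dimensions. If a longer chain spans exactly $i$ dimensions, all its subchains with $l$ steps span the same space $E$. Its points then lie in one translate of $E$ and have projections of length at most $(lB)^C$. So it has at most $(lB)^C$ points.

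Thus all chains with more than $(lB)^C$ steps span at least $i+1$ dimensions. Start from $l=i=1$ and iterate $d$ times. $\square$

Take $B=L^4$, and call *clusters* the classes of linked points within $\{|j|\ge N/2\}$. For $C_2$ large, Lemma 4.1 shows that $|j|_G$ varies by at most one on each cluster.

Define $\tilde w_j=1$ for $|j|\le R_1$. On each cluster let $\tilde w_j$ be the minimum of $w$ over that cluster, and elsewhere let $\tilde w_j=w_j$. Then
$$\mathcal W=\sum\tilde w_j^2|z_j|^2$$
is comparable to $\|z\|^2$. By Lemma 2.2 and (a), both $\mathcal W$ and $Y$ commute with $Z^0$.

**Lemma 4.2.** *For $|y|\le r^2$ and $\|z\|\le r$,*
$$|\{\mathcal W,Z^{\rm hi}\}|+|\{Y,Z^{\rm hi}\}|\le C\delta^{n-1}.$$

*Proof.* Since $s\ge d$, Cauchy–Schwarz gives for $X\ge1$
$$\sum_{|j|_G>X}e^{\beta|j|_G}|z_j|\le CX^{-s/2}\|z\|.\tag{4.1}$$
Each monomial of $Z^{\rm hi}$ contains a mode $|j|>N$. So (4.1) and (3.2) give the bound for $Y$.

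For $\mathcal W$, let $k_1,\dots,k_q$ be the modes of a monomial, ordered so that $a_i=|k_i|_G$ decreases. Give them signs $\varsigma_i=\pm1$ according to whether $z$ or $\bar z$ occurs. Up to a factor of modulus one, the bracket multiplies the monomial by $\sum\varsigma_i\tilde w_{k_i}^2$. By momentum conservation and (c),
$$\Big|\sum\varsigma_ik_i\Big|+\Big|\sum\varsigma_ia_i^2\Big|\le C(1+|\ell|).\tag{4.2}$$
In particular $q\ge2$. Below, factors exponential in the degree are absorbed by taking $\tau_0$ large.

*Case 1: $q=2$ or $a_3\le L$.* Then (4.2) forces $\varsigma_1=-\varsigma_2$, and $k_1,k_2$ are linked points of length at least $N/2$. Their contributions cancel, so the multiplier is at most $CLw(L)^2$. By (4.1), the mode above $N$ gains a factor $CN^{-s/2}e^{-c\beta N}$. Since $N\ge L^8$, the product of these two factors is at most $C\delta^n$.

*Case 2: $a_3>L$.* By (4.2), $a_1^2\le\sum_{i\ge2}a_i^2+C(1+|\ell|)$. Since $\sqrt{a_2^2+a_3^2}\le a_2+a_3/2$, we get
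$$a_1\le a_2+\tfrac12a_3+\sum_{i\ge4}a_i+C(1+|\ell|).$$
Also $1+a_1\le C(q+|\ell|)(1+a_2)$. The multiplier is therefore at most
$$C^{q+|\ell|}\,w_{k_1}w_{k_2}\,e^{-\beta L/2}\prod_{i\ge3}e^{\beta a_i}.$$
Sum over $k_1,k_2$ by Cauchy–Schwarz, using momentum conservation, and over $k_3$ by (4.1). The gain is $L^{-s/2}e^{-\beta L/2}\le\delta^n$.

In both cases we conclude with $|Z^{\rm hi}|_r\le\delta^{-1}$. $\square$

*Proof of Theorem 1.* Follow the solution in the variables of Proposition 3.2, as long as
$$|y|\le r^2,\qquad\|z\|\le\delta^{\epsilon/4}r .$$
In this region the vector field of $Z^>$ is $O(\delta^{\epsilon n/4})$, by (b). With Lemma 4.2 and the bound on $R$, this gives
$$|\dot{\mathcal W}|+|\dot Y|\le C\delta^{\epsilon n/4}.$$

For $|t|\le\delta^{-\epsilon n/8}$, the quantities $\mathcal W$ and $Y$ therefore change by at most $C\delta^3$. By (d), $\|z\|\le C\varrho=o(\delta^{\epsilon/4}r)$ and $|y|\le r^2/2$. So the solution stays in the region, and (e) gives (1.4).

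These bounds are uniform in the Galerkin truncation. The phase space is an algebra, so (1.1) is locally well posed in it, and the Galerkin solutions converge to the solution as long as it exists. The bounds pass to the limit and continue the solution up to time $\delta^{-\epsilon n/8}$. The estimate for $\|u(t)\|$ follows from (1.4), because $\|u_{S^c}\|^2=O(\delta)$.

It remains to satisfy (3.2).

In case (i), choose $\sigma-1<\sigma'<1/2$ and take
$$n=\lceil|\log\delta|^{\sigma'}\rceil,\qquad L=(1+2/\beta)\,n|\log\delta| .$$
Then $\log\Gamma=O(|\log\delta|^{2\sigma'}\log|\log\delta|)=o(|\log\delta|)$, and $\delta^{-\epsilon n/8}\ge t_*$.

In case (ii), take $n=\lceil24A/\epsilon\rceil$ and $L=\delta^{-2n/s}$. Then $\Gamma\le\delta^{-Cn^3/s}$, so (3.2) holds for $s\ge Cn^3/\epsilon$. $\square$

*Proof of the Corollary.* The substitution $u(t,x)=\tilde u(K^2t,M^{\mathsf T}x)$ leads to (1.1) with
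$$\delta=\pm K^{-2},\qquad G=K^{-2}M^{\mathsf T}M,$$
and it identifies the norms.

The proof of Theorem 1 applies to every matrix within $\delta^{1/3}$ of one satisfying Lemma 2.4. Its constants are uniform when that matrix lies in a compact set and $N_0$ is fixed.

The map $X\mapsto X^{\mathsf T}X$ is a submersion on invertible matrices. So, for a suitable compact set and a suitable $N_0$, the $X\in[-1,1]^{d\times d}$ for which $X^{\mathsf T}X$ has these properties have relative measure greater than $1-\eta/2$. For large $K$, a proportion at least $1-\eta$ of the points $M/K$ lies within $O(1/K)=o(\delta^{1/3})$ of such an $X$. Theorem 1(i), in this uniform form, gives the claim. $\square$

## 5. Instability on the square torus

Let $G=I$ and write $j_a=(x_a,x_a')\in\mathbb Z\times\mathbb Z^{d-1}$. For $a\ne c$, the lattice points $k=(x_a,x_c')$ and $k'=(x_c,x_a')$ satisfy
$$k+k'=j_a+j_c,\qquad|k|^2+|k'|^2=|j_a|^2+|j_c|^2 .$$
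This resonance is present for every support, and it is absent on a generic flat torus.

Put $E_\ell=\operatorname{tr}T_\ell$. For all $a\ne c$ and $|\ell|\le(2p+1)^2$ we require the following.

- (S1) If $\eta_\ell=1$, then $\pi_\ell\ne k$. Moreover $|\pi_\ell|^2\ne E_\ell$ unless $\ell$ is a basis vector.
- (S2) If $\eta_\ell=0$ and $\ell\ne0$, then $|k|^2-|k-\pi_\ell|^2\ne E_\ell$.
- (S3) If $\eta_\ell=2$ and $\ell\ne e_a+e_c$, then $|k|^2+|k-\pi_\ell|^2\ne E_\ell$.

These conditions exclude only a hypersurface. Indeed, when $\eta_\ell=1$, the identity $(\ell\cdot x)^2\equiv\sum\ell_ix_i^2$ holds only for basis vectors. Separating the first coordinate from the others, equality for all $S$ in (S2) would make both $e_a-\ell$ and $e_c-\ell$ basis vectors, so $\ell=0$. In (S3) it would make both $\ell-e_a$ and $\ell-e_c$ basis vectors, so $\ell=e_a+e_c$. Finally, $\pi_\ell\equiv k$ would require $\ell=e_a=e_c$.

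Define $\mathcal U$ by the condition that, for some $a\ne c$,
$$W:=W_{e_a+e_c}>\alpha:=\tfrac12(W_{2e_a}+W_{2e_c}).\tag{5.1}$$

**Lemma 5.1.** *Inequality (5.1) holds whenever $\xi_a=\xi_c$.*

*Proof.* The quantity $2(\alpha-W)$ is the mean of $p|U|^{2p-2}U^2(e^{i\theta_a}-e^{i\theta_c})^2$. Put $\theta_a=\phi+\psi$ and $\theta_c=\phi-\psi$. The last factor becomes $-4\sin^2\psi\,e^{2i\phi}$, and the two modes of $U$ merge into $2\sqrt{\xi_a}\cos\psi\,e^{-i\phi}$.

For fixed $\psi$, the mean of $|U|^{2p-2}U^2e^{2i\phi}$ over the other angles is a polynomial in $\cos^2\psi$ with nonnegative coefficients, not all zero. Hence $\alpha<W$. $\square$

For $p=1$, (5.1) says that $\sqrt{\xi_a/\xi_c}\in(2-\sqrt3,2+\sqrt3)$. For $b$ independent uniform amplitudes arranged increasingly, the $i$-th ratio of consecutive ones is at most $\kappa$ with probability $\kappa^i$, and these ratios are independent. This gives the measure stated in Theorem 2.

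*Proof of Theorem 2.* Fix $a,c$ as in (5.1). Write $u=e^{it\Delta}v$, so that $i\dot v=\delta f(t,v)$. The map $f$ is $2\pi$-periodic in $t$, and is a bounded polynomial in $v,\bar v$ for the norm $\|\cdot\|_*$. Let $\bar f$ be its time mean, and set
$$g(t,v)=\int_0^t\big(f(t',v)-\bar f(v)\big)\,dt',\qquad\tilde v=v+i\delta g(t,v).$$
Then $\tilde v(0)=u_0$ and $\|\tilde v-v\|_*=O(\delta)$. In the time $\tau=\delta t$,
$$i\,\frac{d\tilde v}{d\tau}=\bar f(\tilde v)+\delta h(t,v).$$
Here $h$ is a bounded polynomial of degree at most $(2p+1)^2$ that commutes with translations and phase rotations.

Write $\tilde v_{j_i}=\sqrt{I_i}\,e^{-i\theta_i}$ and $z=\tilde v_{S^c}$. By (S1), the components $h_k$ and $h_{k'}$ vanish when $v$ is supported on $S$. By (S1)–(S3) and the definitions in section 2,
$$\frac{dI}{d\tau}=O(\|z\|_*^2+\delta),\qquad\frac{d\theta}{d\tau}=\omega(I)+O(\|z\|_*^2+\delta),$$
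$$i\frac{dz_k}{d\tau}=\Omega(I)z_k+W(I)e^{-i(\theta_a+\theta_c)}\bar z_{k'}+O(\|z\|_*^2+\delta\|z\|_*+\delta^2),$$
and the same equation holds with $k$ and $k'$ exchanged.

Let $\lambda=\sqrt{W^2-\alpha^2}$, evaluated at $\xi$, and let $c_0$ be a small constant. As long as $0\le\tau\le\lambda^{-1}|\log\delta|$ and $\|z\|_*\le c_0\delta^{1/2}$, the solution exists and $I=\xi+O(\delta|\log\delta|)$. By (2.3), the variable $\zeta=e^{i(\theta_a+\theta_c)/2}(z_k+z_{k'})$ then satisfies
$$i\frac{d\zeta}{d\tau}=\alpha\zeta+W\bar\zeta+O(c_0^2\delta).$$
Consequently $X=\sqrt{W+\alpha}\,\operatorname{Re}\zeta-\sqrt{W-\alpha}\,\operatorname{Im}\zeta$ obeys
$$\frac{dX}{d\tau}=\lambda X+O(c_0^2\delta).$$

Choose
$$u_2=\tfrac12|\delta|\,e^{-\beta|k|}\,e^{-i(\theta_a(0)+\theta_c(0))/2}\,e^{ik\cdot x}.$$
Then $X(0)\ge c\delta$ with $c$ independent of $c_0$. For $c_0$ small, $X(\tau)\ge\frac12c\delta e^{\lambda\tau}$. Hence $\|z\|_*$ reaches $c_0\delta^{1/2}$ before $\tau=\lambda^{-1}|\log\delta|$.

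At that time the moduli of the modes in $S$ have changed by $O(\delta|\log\delta|)$. Therefore
$$\|u(t)\|_*\ge\|u_0\|_*+c_0\delta^{1/2}-C\delta|\log\delta|,$$
which proves the theorem. $\square$
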